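\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FO}{\mathbb{F}O}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mor}{Mor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The adjoint representation of $\FO_n$]{Weak regularity of the adjoint
  representation of \\ the orthogonal free quantum groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

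\begin{document}

\begin{abstract}
  Fima and Vergnioux proved that the non-trivial part of the adjoint
  representation of a unimodular orthogonal free quantum group is weakly
  contained in the regular representation. We give a short proof which needs
  only Peter--Weyl theory and Banica's description of the corepresentations. We
  then recover non inner amenability and Property strong (HH).
\end{abstract}

\maketitle

\section{Introduction}

Wang's algebra $A_o(n)$ \cite{Wan95} is the universal $C^*$-algebra generated by
$n^2$ self-adjoint elements $v_{ij}$ forming a unitary matrix. One regards it as
the full group $C^*$-algebra of a discrete quantum group $\FO_n$, the basic
member of the family $\FO(Q)$ of orthogonal free quantum groups
\cite{VDW96,Ban96}.

A free group acts by conjugation on its non-trivial elements with cyclic
stabilizers, so the associated unitary representation is weakly contained in the
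regular one. The main theorem of Fima and Vergnioux \cite[Theorem~3.10]{FV15} is
the quantum counterpart of this fact: \emph{for every unimodular $\FO(Q)$, the
  non-trivial part $\ad^\circ$ of the adjoint representation factors through the
  regular representation $\lambda$.} They draw two consequences from it:
\begin{enumerate}
\item $\FO_n$ is not inner amenable for $n\geq 3$, which strengthens the
  fullness result of \cite{VV07};
\item $\FO_n$ has Property strong (HH) of Ozawa and Popa \cite{OP10}.
\end{enumerate}

The proof in \cite{FV15} uses the Property of Rapid Decay \cite{Ver07} and
Brannan's multipliers \cite{Bra12} to reduce the theorem to a growth estimate
for the coefficients of $\ad^\circ$. That estimate
\cite[Lemmas~3.8, 3.8bis, 3.9]{FV15} requires several cases and nested
inductions. It relies on the asymptotics of Jones--Wenzl projections from
\cite{VV07}, on a form of Wenzl's recursion, and on the norms of intertwiners
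computed in \cite{Ver07}. Caspers \cite{Cas21} later found another approach to
weak containment for the gradient bimodule, which is what matters for strong
solidity. It also depends on the estimates of \cite{VV07}.

In this article we prove the full theorem without any of these tools. We do not
estimate coefficients of $\ad^\circ$ at all. Recall that in a free group one can
conjugate any $g\neq e$ to a cyclically reduced word, and then take F{\o}lner
sums along its powers. In the same spirit, we show that:
\begin{enumerate}
\item[(a)] $\ad^\circ$ is generated by the coefficients attached to ``cyclically
  reduced'' tensors of some length $m\geq 1$, on which the cyclic shift acts by
  a scalar $z$ (Lemma~\ref{lem_cyclic});
\item[(b)] the corresponding state is determined by the pair $(m,z)$
  (Lemmas~\ref{lem_unique} and~\ref{lem_average});
\item[(c)] every pair $(m,z)$ is approximately realized by F{\o}lner sums in the
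  regular representation (Lemma~\ref{lem_folner}).
\end{enumerate}
All the analysis lies in (c), where it comes down to the telescoping identity
\eqref{eq_telescope}. The proof occupies Sections~\ref{sec_states}
and~\ref{sec_adjoint}. For completeness we then derive (1) and (2), along the
lines of \cite{FV15}.

Several ideas come from earlier work. The elements $[T]$ used below are a
concrete form of the elements of the tube algebra, see \cite{GJ16,NY18}.
Decomposing an annular Temperley--Lieb module according to lowest weights and
eigenvalues of the rotation, and the fact that these data determine the
summands, go back to Graham--Lehrer \cite{GL98}, Jones \cite{Jon01} and
Jones--Reznikoff \cite{JR06}. The map of Lemma~\ref{lem_average} is a
matrix-valued version of the averaging used by Brannan \cite{Bra12}. Step (c) is
an elementary counterpart of the temperedness of the non-spherical principal
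series of the quantum Lorentz group, which is part of the Plancherel theorem
\cite{BR99,VY19}. We use no result from these papers. What is new, to our
knowledge, is the application of this circle of ideas to $\ad^\circ$ and the
direct argument for (c).

\section{Notation}

Scalar products are linear in the second variable, and
$\omega_\xi=(\xi|\,\cdot\,\xi)$. Let $n\geq 2$ and $Q\in GL_n(\CC)$ with
$Q\bar Q\in\CC I_n$. (For $n=1$ one gets the group of order $2$, and there is
nothing to prove.) The full $C^*$-algebra $C^*(\GG)$ of $\GG=\FO(Q)$ is universal
for the relations making $v=(v_{ij})$ a unitary matrix such that
$v=Q\bar vQ^{-1}$, where $\bar v=(v_{ij}^*)$. The $v_{ij}$ generate a dense Hopf
$*$-algebra $\CC[\GG]$, with
\[
  \Delta(v_{ij})=\sum_p v_{ip}\ot v_{pj},\qquad
  \epsilon(v_{ij})=\delta_{ij},\qquad S(v_{ij})=v_{ji}^*.
\]
We write $\Delta(x)=\sum x_{(1)}\ot x_{(2)}$. The Haar state $h$ is faithful on
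$\CC[\GG]$, so we view $\CC[\GG]$ as a dense subspace of the GNS space $H$. The
GNS representation is the regular representation $\lambda$.

We always assume that $\GG$ is unimodular. This means that, after rescaling, $Q$
is unitary and $Q\bar Q=\pm I_n$. Then $\bar v$ is unitary, $h$ is a trace, and
$S$ is an involutive $*$-antiautomorphism. Hence $\rho(x)y=yS(x)$ defines a
$*$-representation on $H$ commuting with $\lambda$. The adjoint representation
of $C^*(\GG)$ is given by $\ad(x)=\sum\lambda(x_{(1)})\rho(x_{(2)})$, that is,
\[
  \ad(v_{ij})\,y=\sum_p v_{ip}\,y\,v_{jp}^*.
\]
The line $\CC1$ is invariant, and $\ad^\circ$ is the restriction of $\ad$ to
$H^\circ=H\ominus\CC 1$.

\bigskip

Put $H_1=\CC^n$ and let $\id_k$ be the identity of $H_1^{\ot k}$. The canonical
basis $(e_a)$ of $H_1^{\ot k}$ is indexed by words of length $k$ in the letters
$1,\dots,n$, and juxtaposition of words denotes concatenation. The entries of the
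unitary corepresentation $v^{\ot k}$ are
$v_{a,b}=v_{a_1b_1}\cdots v_{a_kb_k}$. For $\xi\in H_1^{\ot k}$ and
$Z\in B(H_1^{\ot k})$ we put
\[
  v_{a,\xi}=\sum_b \xi_b\,v_{a,b},\qquad v(Z)=\sum_{a,b}Z_{b,a}\,v_{a,b}.
\]
Let $\Mor(k,l)$ be the space of intertwiners from $v^{\ot k}$ to $v^{\ot l}$. We
need two results of Banica \cite{Ban96}, see also \cite[Section~2.5]{NT13}.
\begin{enumerate}
\item[(B1)] The irreducible corepresentations form a sequence $v^0=1$, $v^1=v$,
  $v^2,\dots$, and for $k\geq1$ we have
  $v\ot v^k\simeq v^k\ot v\simeq v^{k-1}\oplus v^{k+1}$.
\item[(B2)] Let $t\in\Mor(0,2)$ be non-zero, and put
  $t_s=\id_{s-1}\ot t\ot\id_{k-s-1}$ for $1\leq s<k$. Then the operators
  $t_st_s^*$ generate the unital algebra $\Mor(k,k)$. In particular $\Mor(k,k)$
  is spanned by $\id_k$ and the operators $t_sY$ with $Y\in\Mor(k,k-2)$.
\end{enumerate}
By (B1), $v^k$ occurs exactly once in $v^{\ot k}$, on a subspace $H_k$ whose
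orthogonal complement contains only corepresentations $v^l$ with $l<k$. The
projections $P_k$ onto $H_k$ therefore satisfy
\[
  P_kt_s=0,\qquad P_{k+l}\leq P_k\ot P_l.
\]
The dimensions $d_k=\dim H_k$ are increasing, because $d_{k+1}=nd_k-d_{k-1}$.

The coefficient spaces $\CC[\GG]_k$ of the $v^k$ are finite-dimensional, pairwise
orthogonal, and span $\CC[\GG]$. If $Y,Z\in B(H_1^{\ot k})$ and $Y=P_kYP_k$, the
Schur orthogonality relations \cite{Wor87} give
\begin{equation}\label{eq_schur}
  v(Y)\in\CC[\GG]_k\quad\text{and}\quad (v(Y)|v(Z))=\Tr(Y^*Z)/d_k.
\end{equation}
Finally, by invariance of $h$, for $u=v^{\ot k}$ and any $Z\in B(H_1^{\ot k})$ we
have
\begin{equation}\label{eq_haar}
  (\id\ot h)(u^*(Z\ot 1)u)\in\Mor(k,k).
\end{equation}

\section{The adjoint representation of $\FO(Q)$}

We first study a class of states on matrices over $C^*(\GG)$. We then pull these
states back to $C^*(\GG)$, where they yield coefficients of $\ad^\circ$.

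\subsection{Lowest weight states}\label{sec_states}

Fix $m\geq 1$ and let $\Bb=B(H_1^{\ot m})\ot C^*(\GG)$. Its elements are matrices
indexed by words $I$, $J$ of length $m$. For $k\geq0$ and
$T\in B(H_1^{\ot m+k})$, define $[T]\in\Bb$ by
\[
  [T]_{I,J}=\sum_{a,b}T_{Ib,aJ}\,v_{a,b},
\]
where $a$, $b$ run over the words of length $k$. We put $P=P_m\ot 1$ and
$R=[\id_{m+1}]$. For letters $i$, $j$ and words $w$, $w'$ of length $m-1$ we have
\[
  R_{iw,w'j}=\delta_{w,w'}\,v_{ij}.
\]
Thus $R$ is unitary, and $\sigma=(\id\ot\epsilon)(R)$ is the cyclic shift
$e_{wj}\mapsto e_{jw}$ of $H_1^{\ot m}$.

We will use three rules, in which $\theta\in\Mor(l,k)$ and
$Y:H_1^{\ot k+m}\to H_1^{\ot m+l}$ is any linear map:
\begin{equation}\label{eq_rules}
  P[T]=[(P_m\ot\id_k)T],\qquad R[T]=[\id_1\ot T],\qquad
  [(\id_m\ot\theta)Y]=[Y(\theta\ot\id_m)].
\end{equation}
The first is immediate. In the second, both sides have $(iw,J)$ entry
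$\sum_{j,a,b}T_{wjb,aJ}\,v_{ia,jb}$. For the third, multiply the intertwining
relation $\sum_b v_{a,b}\theta_{b,q}=\sum_p\theta_{a,p}v_{p,q}$ by $Y_{Iq,aJ}$ and
sum over $a$ and $q$.

\begin{definition}
  Let $z\in\CC$, $|z|=1$. A state $\psi$ on $\Bb$ has \emph{type $z$} if
  $\psi(P)=1$ and $\psi(R)=z$. A state on $\Bb$ is \emph{finitely supported} if it
  vanishes on $B(H_1^{\ot m})\ot\CC[\GG]_k$ for all large $k$.
\end{definition}

\begin{lemma}[cf. \cite{Jon01,JR06}]\label{lem_unique}
  Two states of the same type $z$ agree on $[T]$ for all $k\geq 0$ and all
  $T\in\Mor(m+k,m+k)$.
\end{lemma}

\begin{proof}
  Let $\psi$ have type $z$. It vanishes on $1-P$ and on $(R-z)(R-z)^*$, so the
  Cauchy--Schwarz inequality gives $\psi(Py)=\psi(y)$ and $\psi(Ry)=z\psi(y)$ for
  all $y\in\Bb$. We show by induction on $k$ that these relations determine
  $\psi([T])$. By (B2) there are three cases, and the last does not occur when
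  $k=0$.

  If $T=\id_{m+k}$, then $[T]=R^k$ and $\psi([T])=z^k$.

  If $T=t_sY$ with $s<m$, then $(P_m\ot\id_k)T=0$, so $\psi([T])=\psi(P[T])=0$.

  If $T=t_sY$ with $s\geq m$, then $\id_1\ot t_s=\id_m\ot\theta$ with
  $\theta\in\Mor(k-1,k+1)$. By \eqref{eq_rules},
  \[
    R[T]=[(\id_m\ot\theta)(\id_1\ot Y)]=[T'],\quad\text{where}\quad
    T'=(\id_1\ot Y)(\theta\ot\id_m).
  \]
  Hence $\psi([T])=\bar z\,\psi([T'])$, and $T'\in\Mor(m+k-1,m+k-1)$.
\end{proof}

\begin{lemma}\label{lem_folner}
  For every $z$ of modulus $1$, some state of type $z$ is a weak* limit of
  finitely supported states.
\end{lemma}

\begin{proof}
  Let $\Bb$ act by left multiplication on $B(H_1^{\ot m})\ot H$, equipped with the
  scalar product $(y|y')=\sum_{I,J}(y_{I,J}|y'_{I,J})$. Consider the vectors
  \[
    \eta_k=[P_{m+k}],\qquad k\geq 0.
  \]
  They satisfy $P\eta_k=\eta_k$ by \eqref{eq_rules}. For any
  $T\in B(H_1^{\ot m+k})$ we have $[T]_{I,J}=v(T^{I,J})$, where
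  $T^{I,J}=(e_I^*\ot\id_k)T(\id_k\ot e_J)$. Since
  $P_{m+k}=(\id_m\ot P_k)P_{m+k}(P_k\ot\id_m)$, we can apply \eqref{eq_schur} with
  $Y=P_{m+k}^{I,J}$. It shows that the entries of $\eta_k$ lie in $\CC[\GG]_k$, so
  that the $\eta_k$ are pairwise orthogonal. Summing over $I$ and $J$, it also
  gives
  \[
    (\eta_k|[T])=\Tr(P_{m+k}T)/d_k.
  \]
  Put $\gamma_k=d_{m+k}/d_k\geq 1$. We obtain $\|\eta_k\|^2=\gamma_k$. Since
  $R\eta_k=[\id_1\ot P_{m+k}]$ and $P_{m+k+1}\leq\id_1\ot P_{m+k}$, we also obtain
  $(\eta_{k+1}|R\eta_k)=\gamma_{k+1}$. As $R$ is unitary, it follows that
  \begin{equation}\label{eq_telescope}
    \|R\eta_k-\eta_{k+1}\|^2=\gamma_k-\gamma_{k+1}.
  \end{equation}
  In particular $(\gamma_k)$ is non-increasing, hence convergent.

  Now let $\zeta_N=\sum_{k=N}^{2N-1}z^{-k}\eta_k$. Then $P\zeta_N=\zeta_N$,
  $\|\zeta_N\|^2\geq N$, and
  \[
    R\zeta_N-z\zeta_N=\sum_{k=N}^{2N-1}z^{-k}(R\eta_k-\eta_{k+1})
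    +z^{1-2N}\eta_{2N}-z^{1-N}\eta_N.
  \]
  By \eqref{eq_telescope} and the Cauchy--Schwarz inequality,
  \[
    \frac{\|R\zeta_N-z\zeta_N\|}{\|\zeta_N\|}\leq
    \sqrt{\gamma_N-\gamma_{2N}}+2\sqrt{\gamma_0/N}\longrightarrow 0.
  \]
  So every weak* cluster point of the states $\omega_{\zeta_N}/\|\zeta_N\|^2$ has
  type $z$. These states are finitely supported: the entries of $\zeta_N$ lie in
  $\CC[\GG]$, and for $y,y'\in\CC[\GG]$ the form $x\mapsto(y|xy')=(yy'^*|x)$
  vanishes on $\CC[\GG]_k$ for large $k$.
\end{proof}

\subsection{Weak containment}\label{sec_adjoint}

We keep the preceding notation, and $L$ runs over the words of length $m$.

\begin{lemma}\label{lem_average}
  There is a unital completely positive map $\Phi:C^*(\GG)\to\Bb$ such that:
  \begin{enumerate}
  \item[(i)] $\Phi(\CC[\GG]_k)\subset B(H_1^{\ot m})\ot\CC[\GG]_k$ for all $k$;
  \item[(ii)] $(\omega_\xi\ot\epsilon)\Phi(x)=\sum_L(v_{L,\xi}|\ad(x)v_{L,\xi})$
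    for all $\xi\in H_1^{\ot m}$ and $x\in C^*(\GG)$;
  \item[(iii)] for all words $a$, $b$ of length $k$, $\Phi(v_{a,b})=[T]$ for some
    $T\in\Mor(m+k,m+k)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since $\lambda$ and $\rho$ commute, the formula
  $\pi(x)=\sum\lambda(x_{(1)})\rho(x_{(3)})\ot x_{(2)}$ defines a unital
  $*$-homomorphism $\CC[\GG]\to B(H)\ot C^*(\GG)$. It extends to $C^*(\GG)$ by
  universality. The maps $W_L:H_1^{\ot m}\to H$, $\xi\mapsto v_{L,\xi}$, satisfy
  $\sum_LW_L^*W_L=\id_m$ because $v^{\ot m}$ is unitary. Hence
  $\Phi(x)=\sum_L(W_L^*\ot1)\pi(x)(W_L\ot1)$ is unital and completely positive.
  For $x\in\CC[\GG]$ we have
  \[
    \Phi(x)_{I,J}=\sum_L\sum
    h\big(v_{L,I}^*\,x_{(1)}\,v_{L,J}\,S(x_{(3)})\big)\,x_{(2)},
  \]
  and (i) and (ii) follow. For $x=v_{a,b}$, since $h$ is a trace, this reads
  \[
    \Phi(v_{a,b})_{I,J}
    =\sum_{L,p,q}h(v_{L,I}^*\,v_{a,p}\,v_{L,J}\,v_{b,q}^*)\,v_{p,q}
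    =\sum_{p,q}\Big(\sum_L h(v_{Lb,Iq}^*\,v_{aL,pJ})\Big)v_{p,q}.
  \]
  The inner sum is the $(Iq,pJ)$ entry of $T=(\id\ot h)(u^*(Z\ot1)u)$, where
  $u=v^{\ot m+k}$ and $Z=\sum_Le_{Lb}\,e_{aL}^*$. Thus $\Phi(v_{a,b})=[T]$, and $T$
  is an intertwiner by \eqref{eq_haar}.
\end{proof}

We now let $m$ vary. Call a unit vector $\xi\in H_1^{\ot m}$, $m\geq 1$,
\emph{cyclically reduced} if it lies in $H_m$ and is an eigenvector of $\sigma$.
In that case $v_{L,\xi}\in\CC[\GG]_m\subset H^\circ$ for all $L$.

\begin{lemma}\label{lem_cyclic}
  The vectors $v_{L,\xi}$, with $\xi$ cyclically reduced, generate the
  representation $\ad^\circ$.
\end{lemma}

\begin{proof}
  Let $K$ be the closed $\ad$-invariant subspace generated by these vectors and
  by $1$. It suffices to show that $\CC[\GG]_m\subset K$ for all $m$, which is
  clear for $m=0$. Let $m\geq1$, assume the result for smaller lengths, and put
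  \[
    E=\{\xi\in H_1^{\ot m}\mid v_{L,\xi}\in K\text{ for all }L\}.
  \]
  By the induction hypothesis $H_m^\perp\subset E$. Unitarity of $\bar v$ gives
  $\sum_jv_{jq}v_{jp}^*=\delta_{pq}$ for letters $p$, $q$. So, for words $w$, $w'$
  of length $m-1$,
  \[
    \sum_j\ad(v_{ij})\,v_{wj,w'q}=\sum_{j,p}v_{ip}\,v_{w,w'}\,v_{jq}v_{jp}^*
    =v_{iw,qw'}.
  \]
  In other words $v_{iw,\sigma\xi}=\sum_j\ad(v_{ij})v_{wj,\xi}$ for all $\xi$, and
  hence $\sigma E=E$. Therefore $E^\perp$ is a $\sigma$-invariant subspace of
  $H_m$. If it were non-zero it would contain a cyclically reduced vector, but
  such vectors lie in $E$. Thus $E=H_1^{\ot m}$.
\end{proof}

\begin{theorem}[Fima--Vergnioux]\label{thm_main}
  For every unimodular orthogonal free quantum group $\FO(Q)$, the representation
  $\ad^\circ$ factors through $\lambda$.
\end{theorem}

\begin{proof}
  Let $\xi\in H_m$ be cyclically reduced, with $\sigma\xi=z\xi$. The state
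  $\omega_\xi\ot\epsilon$ on $\Bb$ has type $z$. Lemma~\ref{lem_folner} provides a
  state $\psi=\lim\psi_N$ of the same type, with each $\psi_N$ finitely supported.
  By Lemma~\ref{lem_unique} and Lemma~\ref{lem_average}(iii), the states
  $(\omega_\xi\ot\epsilon)\circ\Phi$ and $\psi\circ\Phi$ agree on all the
  $v_{a,b}$, hence on $C^*(\GG)$.

  By Lemma~\ref{lem_average}(i), the state $\psi_N\circ\Phi$ vanishes on
  $\CC[\GG]_k$ for large $k$. So there is $y_N\in\CC[\GG]$ such that
  $\psi_N(\Phi(x))=(y_N|\lambda(x)1)$ for $x\in\CC[\GG]$, and then for all
  $x\in C^*(\GG)$ by continuity. For $x\in\Ker\lambda$,
  Lemma~\ref{lem_average}(ii) now yields
  \[
    \sum_L\|\ad(x)v_{L,\xi}\|^2=(\omega_\xi\ot\epsilon)\Phi(x^*x)
    =\lim_N\psi_N(\Phi(x^*x))=0.
  \]
  Since $\Ker\lambda$ is an ideal, the vectors annihilated by $\ad(\Ker\lambda)$
  form a closed invariant subspace. By Lemma~\ref{lem_cyclic} it contains
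  $H^\circ$.
\end{proof}

\begin{remark}
  The argument does not apply to the fixed vector $1$, which corresponds to
  $m=0$. In that case $R=[\id_1]$ is the character $\chi=\sum_iv_{ii}$, which is
  not unitary.
\end{remark}

\subsection{Inner amenability}

By (B1) the self-adjoint element $\chi$ is semicircular with respect to $h$, so
$\|\lambda(\chi)\|=2$ \cite{Ban96}. Theorem~\ref{thm_main} therefore gives, for
all $x\in H^\circ$,
\begin{equation}\label{eq_gap}
  \sum_{i,j}\|v_{ij}x-xv_{ij}\|_2^2=2n\|x\|_2^2-2(x|\ad(\chi)x)
  \geq 2(n-2)\|x\|_2^2.
\end{equation}

Let $L^\infty(\GG)$ be the von Neumann algebra $\prod_kB(H_k)$, with the trace
$\varphi(f)=\sum_kd_k\Tr(f_k)$, and let $p_0$ be the unit of the block $k=0$. We
identify $f\in L^\infty(\GG)$ with the linear form on $\CC[\GG]$ such that
$(\id\ot f)(v^k)=f_k$. The coproduct $\Delta$ of $L^\infty(\GG)$ is then dual to
the product of $\CC[\GG]$. As in \cite{FV15}, $\GG$ is called \emph{inner
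  amenable} if some state $\mu$ on $L^\infty(\GG)$ satisfies $\mu(p_0)=0$ and
$\mu\circ(\omega\ot\id)\Delta=\mu\circ(\id\ot\omega)\Delta$ for all normal forms
$\omega$. In particular $\mu(f(x\,\cdot\,))=\mu(f(\,\cdot\,x))$ for all
$x\in\CC[\GG]$ and $f\in L^\infty(\GG)$.

\begin{corollary}[cf. \cite{VV07,FV15}]
  If $n\geq 3$, then $\Ll(\GG)=\lambda(C^*(\GG))''$ is a full factor and $\GG$ is
  not inner amenable.
\end{corollary}

\begin{proof}
  By \eqref{eq_gap} all central sequences in $\Ll(\GG)$ are trivial, which proves
  the first assertion. For the second we use the standard argument of
  \cite{Eff75,Tom06,FV15}.

  For $y\in\CC[\GG]$ put $\hat y=h(S(y)\,\cdot\,)$. This map sends $v^k_{ij}$ to
  $e_{ji}/d_k\in B(H_k)$, where the $e_{ji}$ are matrix units. It is thus a
  bijection onto the finitely supported elements of $L^\infty(\GG)$, it preserves
  $2$-norms, and $f(y)=\varphi(\hat yf)$. The formulas
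  $\alpha(f)_{ij}=f(v_{ij}\,\cdot\,)$ and $\beta(f)_{ij}=f(\,\cdot\,v_{ij})$ define
  $*$-homomorphisms $L^\infty(\GG)\to M_n(L^\infty(\GG))$, namely those attached to
  the corepresentations $v\ot v^k$ and $v^k\ot v$, $k\geq0$. They satisfy
  \[
    \alpha(\hat y)_{ij}-\beta(\hat y)_{ij}=(v_{ji}^*y-yv_{ji}^*)^\wedge.
  \]

  Suppose that $\mu$ exists. It is the weak* limit of a net of states
  $f\mapsto f(y)$, with $y\in\CC[\GG]$, $\hat y\geq0$, $\varphi(\hat y)=1$ and
  $p_0\hat y=0$. Along this net $f(v_{ji}^*y-yv_{ji}^*)\to0$ for all $f$, $i$, $j$.
  That is, $\alpha(\hat y)-\beta(\hat y)\to0$ weakly in $L^1(\Tr\ot\varphi)$. After
  passing to convex combinations, the convergence holds in norm. Define
  $x\in\CC[\GG]$ by $\hat x=\hat y^{1/2}$. Then $\|x\|_2=1$, $h(x)=0$, and by the
  Powers--St{\o}rmer inequality
  \[
    \sum_{i,j}\|v_{ji}^*x-xv_{ji}^*\|_2^2=\|\alpha(\hat x)-\beta(\hat x)\|_2^2
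    \leq\|\alpha(\hat y)-\beta(\hat y)\|_1\longrightarrow0.
  \]
  This contradicts \eqref{eq_gap} applied to $x^*$.
\end{proof}

\section{Property (HH) for $\FO(Q)$}

A \emph{cocycle} in a representation $\pi$ of $C^*(\GG)$ is a linear map
$c:\CC[\GG]\to H_\pi$ such that $c(xy)=\pi(x)c(y)+c(x)\epsilon(y)$. It is
\emph{proper} if the smallest eigenvalue of the positive matrix
\[
  C_k=\Big(\sum_l\big(c(v^k_{li})\,\big|\,c(v^k_{lj})\big)\Big)_{i,j}
\]
tends to infinity with $k$. Property strong (HH) asks for a proper cocycle in a
representation which factors through $\lambda$. We recall the cocycle of
\cite[Section~4.2]{FV15} and check its properties directly.

The compact group $G=\{g\in U(n)\mid g=Q\bar gQ^{-1}\}$ is isomorphic to $O(n)$ or
to $Sp(n/2)$, so its Lie algebra contains some $X\neq0$. We have $\Tr X=0$, since
$X$ is skew-adjoint and similar to $\bar X$. Each $g\in G$ defines a character
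$\epsilon_g:v_{ij}\mapsto g_{ij}$ of $C^*(\GG)$. For $x\in\CC[\GG]$ we put
\[
  \partial(x)=\frac{d}{ds}\Big|_{s=0}\epsilon_{\exp(sX)}(x),\qquad
  c(x)=\sum x_{(1)}\,\partial(x_{(2)})\,S(x_{(3)}).
\]

\begin{lemma}[cf. \cite{FV15}]\label{lem_cocycle}
  The map $c$ is a proper cocycle in $\ad^\circ$.
\end{lemma}

\begin{proof}
  From $\partial(xy)=\epsilon(x)\partial(y)+\partial(x)\epsilon(y)$ we get
  $c(xy)=\ad(x)c(y)+c(x)\epsilon(y)$. The operator $X_k=(\id\ot\partial)(v^k)$
  generates the unitary group $(\id\ot\epsilon_{\exp(sX)})(v^k)$, and
  $(\id\ot c)(v^k)=v^k(X_k\ot1)v^{k*}$. Schur orthogonality then gives
  \[
    h(c(v^k_{ij}))=\frac{\Tr X_k}{d_k}\,\delta_{ij},\qquad
    C_k=(\id\ot h)\big(v^k(X_k^*X_k\ot1)v^{k*}\big)
    =\frac{\Tr(X_k^*X_k)}{d_k}\,\id.
  \]
  Let $U_k$ be the Chebyshev polynomials given by $U_0=1$, $U_1(r)=r$ and
  $U_{k+1}(r)=rU_k(r)-U_{k-1}(r)$. By (B1) we have
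  $\Tr\exp(sX_k)=U_k(\Tr\exp(sX))$. Expanding to second order at $s=0$ yields
  \[
    d_k=U_k(n),\qquad \Tr X_k=0,\qquad \Tr(X_k^*X_k)=U_k'(n)\Tr(X^*X).
  \]
  Hence $c$ takes its values in $H^\circ$. The $k$ roots $r_j=2\cos(j\pi/(k+1))$ of
  $U_k$ lie in $(-2,2)$, so $U_k'(n)/U_k(n)=\sum_j(n-r_j)^{-1}\geq k/(n+2)$. Thus
  $c$ is proper.
\end{proof}

Theorem~\ref{thm_main} and Lemma~\ref{lem_cocycle} together give:

\begin{corollary}[cf. \cite{FV15}]
  Every unimodular $\FO(Q)$ has Property strong (HH).
\end{corollary}

\begin{remark}
  Fima and Vergnioux also use their theorem to reprove Isono's result
  \cite{Iso15} that $\Ll(\FO_n)$ is strongly solid for $n\geq3$. That deduction
  \cite[Section~4.3]{FV15} needs only the statement of Theorem~\ref{thm_main},
  and we do not repeat it.
\end{remark}

\end{document}
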